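# NULL CONTROLLABILITY OF MANY-SERVER QUEUES: A PROOF BY THE LAW OF LARGE NUMBERS

Claude

*Autonomous unpublished manuscript*

Customers of $I$ classes are served at $J$ stations, each with many exponential servers, and the load is critical. Atar, Mandelbaum and Shaikhet proved that, under a condition on a cycle of the class–station graph, all queues can be kept empty on any interval $[\varepsilon,T]$, $0<\varepsilon<T<\infty$, with probability tending to one. Their result covers preemptive policies for all $I$ and $J$, and nonpreemptive policies for $I=J=2$. We give a short proof of both statements, for the same classes of policies, whose only probabilistic input is the strong law of large numbers. The nonpreemptive argument applies to all $I$ and $J$, and no second-order assumptions are needed.

## 1. Introduction

This paper concerns a service system with $I$ classes of customers and $J$ stations of exponential servers, where class and station together determine the service rate. Arrival rates and station sizes grow in proportion to a parameter $n$, and the load is critical, as in the regime of Halfin and Whitt [4]. Atar, Mandelbaum and Shaikhet [1] discovered that such a system can sometimes be run without queues, and called this *asymptotic null controllability*. They proved it for preemptive policies [1, Theorem 2.3] and, when $I=J=2$, for nonpreemptive ones [1, Theorem 2.4]. Our purpose is to give a simpler proof of these two theorems.

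The hypothesis of [1] says that customers in service can be exchanged around a cycle of classes and stations so that the total service rate goes up. Such an exchange makes the total population fall. The difficulty is that it also changes the mix of classes, and in time this may cancel the gain.

In [1] the cycle is used sparingly, and the analysis takes place on the diffusion scale. The preemptive policy switches the cycle on and off at a boundary, and the resulting discontinuous dynamics require an a priori bound and a study of excursions. The nonpreemptive policy splits one class at random and sends the other to the station with more idle servers. Its analysis uses a martingale estimate for the splitting, a proof that neither station runs out of idle servers, and an induction over short time intervals. Both proofs rest on the functional central limit theorem.

We instead use the cycle at all times, for a small positive fraction of the customers. In the preemptive case this fraction is a constant plus a multiple of the distance from the nominal state. The multiple pays for the change of mix, and the constant gives the total population a negative drift. On the fluid scale the feedback is Lipschitz, so one application of Gronwall's inequality bounds the state.

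In the nonpreemptive case we solve one linear differential equation in advance. It gives a fluid trajectory along which *every* station gains idle servers at a positive rate. Arrivals are then routed according to a fixed list that follows this trajectory. Until a station fills up, each class–station pair behaves as a separate infinite-server queue and obeys a scalar linear equation. The stations never have to be balanced by feedback, so the size of the network plays no role. This gives the extension to all $I$ and $J$ that was anticipated in [1].

Several ingredients are taken from [1]: the cycle, the allocation map on the tree of basic activities, and, in the nonpreemptive case, the ideas of letting the use of the cycle grow exponentially and of holding back the initial queue. Atar and Shaikhet [2] interpreted the hypothesis as a gain in throughput and based their analysis on a deterministic dynamic fluid model, and we owe this viewpoint to them. Their theorem, for preemptive policies, has a weaker hypothesis and a weaker conclusion: queues are empty most of the time. Shaikhet [8] studied its converse. Following a fluid trajectory is a familiar method of control (see, e.g., [6]), and our routing list solves an easy version of the chairman assignment problem [10]. We know of no other proof of the two theorems of [1], and of no earlier proof of the general nonpreemptive case. No result of the papers just cited is assumed below.

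Section 2 describes the model and states the theorems. Section 3 sets up the common tools and treats preemptive policies, and Section 4 treats nonpreemptive ones. Two elementary lemmas are proved in the Appendix.

NOTATION. For a vector or a matrix, $\|\cdot\|$ is the sum of the absolute values of the entries. In any dimension, $e$ is the vector of ones and $e_1$ is the first coordinate vector. We write $d^\pm=\max(\pm d,0)$. A bar over a process of the $n$th system means division by $n$, as in $\bar X^n=X^n/n$.

## 2. Setting and main results

### 2.1. Queueing model

Classes are indexed by $i\in\{1,\dots,I\}$ and stations by $j\in\{1,\dots,J\}$. In the $n$th system, station $j$ has $N^n_j$ servers, each of which serves class $i$ at rate $\mu^n_{ij}\ge0$. The set $\mathcal E$ of pairs with $\mu^n_{ij}>0$ is the same for all $n$, and its elements are called *activities*. An *array* is a real $I\times J$ matrix that vanishes off $\mathcal E$.

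Let $A_i$ be renewal processes whose interarrival times are strictly positive with mean one, and let $S_{ij}$ be Poisson processes of rate one, all independent. Let $\Psi^n_{ij}(t)$ count the class-$i$ customers in service at station $j$. Given arrival rates $\lambda_i^n>0$, the arrival and departure processes are

$$A^n_i(t)=A_i(\lambda^n_it),\qquad D^n_{ij}(t)=S_{ij}\Big(\mu^n_{ij}\int_0^t\Psi^n_{ij}(s)\,ds\Big).$$

The class-$i$ population starts from a deterministic value and satisfies

$$X^n_i(t)=X^n_i(0)+A^n_i(t)-\sum_jD^n_{ij}(t).\tag{1}$$

At all times $\Psi^n$ must be an array of nonnegative integers, and the queue lengths $Y^n_i$ and the numbers of idle servers $Z^n_j$ must be nonnegative:

$$Y^n_i=X^n_i-\sum_j\Psi^n_{ij}\ge0,\qquad Z^n_j=N^n_j-\sum_i\Psi^n_{ij}\ge0.\tag{2}$$

All processes are right continuous with left limits.

### 2.2. Control and rescaling

The two classes of policies are those of [1].

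DEFINITION 2.1. A *preemptive scheduling control policy* (P-SCP) is a map $f^n:\mathbb Z_+^I\to\mathbb Z_+^{IJ}$ such that the choice $\Psi^n(t)=f^n(X^n(t))$ meets the above constraints.

Without preemption, $\Psi^n$ evolves according to

$$\Psi^n_{ij}(t)=\Psi^n_{ij}(0)+B^n_{ij}(t)-D^n_{ij}(t),\tag{3}$$

where $B^n_{ij}(t)$ counts the class-$i$ customers admitted to station $j$ during $(0,t]$. Write $\Xi^n=(X^n,Y^n,Z^n,\Psi^n)$.

DEFINITION 2.2. A *nonpreemptive scheduling control policy* (N-SCP) consists of a deterministic initial arrangement $\Psi^n(0)$, measurable $\mathbb Z_+$-valued maps $F^n_{ij}$, and real random variables $R^{n,i}_k$ that are independent of one another and of the processes $A_i,S_{ij}$. The process $B^n_{ij}$ changes only at class-$i$ arrivals. If the $k$th of these occurs at time $t$, then $B^n_{ij}$ jumps by $F^n_{ij}(t,\Xi^n(t-),R^{n,i}_k)$. The constraints of Section 2.1 are required to hold.

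In both cases the processes are constructed recursively over the arrival and departure times. Our variables $R^{n,i}_k$ will be constants.

*Fluid scaling.* We assume that

$$n^{-1}\lambda^n_i\to\lambda_i,\qquad \mu^n_{ij}\to\mu_{ij},\qquad n^{-1}N^n_j\to\nu_j,\qquad \bar X^n_i(0)\to x^*_i,\tag{4}$$

where $\lambda_i>0$, $\nu_j>0$, and $\mu_{ij}>0$ on $\mathcal E$. For an array $\psi$, let $M\psi\in\mathbb R^I$ be the vector of service rates, $(M\psi)_i=\sum_j\mu_{ij}\psi_{ij}$. We assume that a nonnegative array $\psi^*$ is given with

$$M\psi^*=\lambda,\qquad \sum_j\psi^*_{ij}=x^*_i,\qquad \sum_i\psi^*_{ij}=\nu_j.\tag{5}$$

The activities in $\mathcal E_b=\{(i,j):\psi^*_{ij}>0\}$ are called *basic*. Regarding activities as edges between classes and stations, we assume that

$$\mathcal E_b\text{ is a spanning tree on the }I+J\text{ classes and stations.}\tag{6}$$

The hypotheses of [1] imply (4)–(6); see (8), (10)–(12) and (19) there. In that paper $\psi^*$ comes from the unique solution of a linear program, through the heavy traffic condition of [5]. We do not use this uniqueness, the finite variance of the interarrival times, or any rate of convergence in (4).

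### 2.3. Main results

Adding a nonbasic activity to the tree creates exactly one cycle $c$, of even length. Let $z^c$ be the array that equals $1$ on the added edge, alternates between $-1$ and $1$ around $c$, and is zero elsewhere. The vector $m_c=-Mz^c$ is the *direction of control* of [1]. The *null controllability condition* [1, (33)] is

$$e\cdot m_c<0\quad\text{for some such cycle }c.\tag{7}$$

Fix this cycle and write $z=z^c$. We use only the following facts: $z$ has integer entries, its row and column sums vanish, and

$$z_{ij}\ge0\ \text{ for }(i,j)\notin\mathcal E_b,\qquad \theta:=e\cdot Mz>0.\tag{8}$$

Let $s_n=e\cdot N^n-e\cdot X^n(0)$ be the initial excess of servers over customers. It may have either sign, and $s_n/n\to0$ by (4) and (5).

THEOREM 2.1. *Under* (4)–(7), *there is a sequence of P-SCPs such that*

$$\lim_{n\to\infty}P\big(Y^n(t)=0\text{ for all }t\in[\varepsilon,T]\big)=1\tag{9}$$

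*whenever $0<\varepsilon<T<\infty$. If $s_n\to\infty$, the sequence can be chosen so that* (9) *also holds for $\varepsilon=0$.*

THEOREM 2.2. *For all $I$ and $J$, Theorem* 2.1 *remains true with N-SCPs in place of P-SCPs.*

These statements contain Theorems 2.3 and 2.4 of [1]. They also contain the remark made there about $\varepsilon=0$, whose hypothesis is that $s_n/\sqrt n$ has a positive limit.

### 2.4. Discussion

An example from [1] shows why a gain on the fluid scale is compatible with critical load. Take $\nu=(1,1)$, $\lambda=(7.5,2)$ and

$$\mu=\begin{pmatrix}4&7\\2&4\end{pmatrix},\qquad \psi^*=\begin{pmatrix}1&0.5\\0&0.5\end{pmatrix},\qquad z=\begin{pmatrix}-1&1\\1&-1\end{pmatrix}.$$

Under an allocation $\psi$, the fluid population $x$ moves with velocity $\lambda-M\psi$. The workload $4x_1+7x_2$ arrives at rate $44$ and is removed at rate

$$16\psi_{11}+14\psi_{21}+28(\psi_{12}+\psi_{22})\le44,$$

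so it never decreases. But under $\psi^*+\delta z$ the velocity is $\delta(-3,2)$, and the total population does decrease. Near $x^*$, it is the total population that decides whether everybody can be in service.

The change of mix cannot go on forever, and our $\delta$ will depend on $T$. This is consistent with the result of Stolyar and Tezcan [9] that null controllability does not in general carry over to the steady state.

Our policies are explicit for each pair $(\varepsilon,T)$, and a diagonal argument gives one sequence for all pairs. The construction in [1] has the merit of giving such a sequence directly, with an explicit $o(n)$ use of the cycle. The companion result of [1] on the diffusion model (Theorem 2.2 there) is neither used nor reproved here.

## 3. Common tools and the preemptive case

It suffices, for both theorems, to find policies for one pair $0<\varepsilon<T$ at a time. Indeed, suppose that for each integer $m\ge2$ the policies $\pi^{n,m}$ satisfy (9) on $[1/m,m]$. Choose $n_2<n_3<\cdots$ so that the probability in question is at least $1-1/m$ for all $n\ge n_m$, and use $\pi^{n,m}$ when $n_m\le n<n_{m+1}$. This sequence satisfies (9) for every pair. When $s_n\to\infty$ we shall obtain (9) on $[0,T]$, and the same argument applies to the intervals $[0,m]$.

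We therefore fix $0<\varepsilon<T$ and consider only large $n$. For the remaining $n$, take the policy that serves nobody. Put

$$k_n=\begin{cases}\lfloor s_n/J\rfloor,&\text{if }s_n\to\infty,\\ \lceil\sqrt n\,\rceil,&\text{otherwise,}\end{cases}\qquad r_n=k_n/n.$$

Thus $k_n\to\infty$ and $r_n\to0$.

Error terms are always uniform in time. A term is $o_P(1)$ if its norm is bounded, over the stated range of $t\subset[0,T]$, by a random variable that does not depend on $t$ and tends to zero in probability. We write $o_P(r_n+t)$ for $(r_n+t)\,o_P(1)$. Such a term is in particular $o_P(1)$, and the integral over $[0,t]$ of an $o_P(1)$ term is $o_P(r_n+t)$.

The next two lemmas are proved in the Appendix. The first is the law of large numbers. The second places customers along the tree, assigning any queue to class 1 and any idleness to station 1.

LEMMA 3.1. *Under any sequence of policies, for $t\in[0,T]$,*

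$$\bar A^n_i(t)=\lambda_it+o_P(r_n+t),\qquad \bar D^n_{ij}(t)=\mu_{ij}\int_0^t\bar\Psi^n_{ij}(s)\,ds+o_P(r_n+t).$$

LEMMA 3.2. *Let $x\in\mathbb R^I$, $y\in\mathbb R^J$ and $d=e\cdot x-e\cdot y$. There is a unique array $\Gamma(x,y)$ supported on $\mathcal E_b$ with row sums $x-d^+e_1$ and column sums $y-d^-e_1$. The map $\Gamma$ is Lipschitz and positively homogeneous, is linear on the subspace $\{d=0\}$, and takes integer vectors to integer arrays. Moreover, $\Gamma(x^*,\nu)=\psi^*$.*

PROOF OF THEOREM 2.1.

*Step* 1: *the policy.* By Lemma 3.2 there is $K>0$ such that

$$\|M(\Gamma(x^*+u,\nu)-\psi^*)\|\le K\theta\|u\|,\qquad u\in\mathbb R^I.$$

For $\delta>0$, let

$$\Phi(u)=\Gamma(x^*+u,\nu)-\psi^*+(\delta+K\|u\|)z.$$

By (8) and the choice of $K$,

$$e\cdot M\Phi(u)\ge\theta\delta,\qquad \|\Phi(u)\|\vee\|M\Phi(u)\|\le C(\delta+\|u\|),\tag{10}$$

where $C$ depends on neither $u$ nor $\delta$. Now fix

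$$\rho=\frac1{2C}\min_{(i,j)\in\mathcal E_b}\psi^*_{ij},\qquad \delta=\frac\rho2\exp(-CT).$$

For $X\in\mathbb Z_+^I$, define the integer array

$$g^n(X)=\Gamma(X,N^n)+\big\lceil\delta n+K\|X-nx^*\|\big\rceil z.$$

Let $f^n(X)=g^n(X)$ if this array is nonnegative, and $f^n(X)=0$ otherwise. Since $z$ has zero row and column sums, in the first case

$$Y^n=(e\cdot X-e\cdot N^n)^+e_1,\qquad Z^n=(e\cdot X-e\cdot N^n)^-e_1.\tag{11}$$

So (2) holds in both cases, and $f^n$ is a P-SCP.

With $u=X/n-x^*$, Lemma 3.2 and (4) give

$$n^{-1}g^n(X)=\psi^*+\Phi(u)+o(1),\quad\text{uniformly in }X.\tag{12}$$

Hence, for large $n$, we have $f^n(X)=g^n(X)$ whenever $\delta+\|u\|\le\rho$. Indeed, the basic entries of $g^n(X)$ are then positive by (10) and (12), and the others are nonnegative by (8).

*Step* 2: *the state stays near $x^*$.* Let

$$U^n=\bar X^n-x^*,\qquad V^n=\delta+\|U^n\|,\qquad \tau^n=\inf\{t:V^n(t)>\rho\}.$$

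By (1), Lemma 3.1, (12) and $M\psi^*=\lambda$,

$$U^n(t)=U^n(0)-\int_0^tM\Phi(U^n(s))\,ds+o_P(r_n+t),\qquad t\le\tau^n\wedge T.\tag{13}$$

Since $U^n(0)\to0$, (10) gives $V^n(t)\le\delta+o_P(1)+C\int_0^tV^n(s)\,ds$ in this range. By Gronwall's inequality,

$$V^n(\tau^n\wedge T)\le\rho/2+o_P(1).$$

On $\{\tau^n\le T\}$ the left side is at least $\rho$, by right continuity. Thus $P(\tau^n\le T)\to0$.

*Step* 3: *the queue vanishes.* On $\{\tau^n>T\}$, sum the coordinates of (13) and use (10):

$$n^{-1}\big(e\cdot X^n(t)-e\cdot N^n\big)\le-s_n/n-\theta\delta t+o_P(r_n+t),\qquad t\le T.$$

On $[\varepsilon,T]$ the right side is at most $-\theta\delta\varepsilon+o_P(1)$. If $s_n\to\infty$, then $s_n/n\ge r_n$, and the right side is at most $(r_n+t)\big(-\min(1,\theta\delta)+o_P(1)\big)$ on all of $[0,T]$. In each case it is negative throughout the interval with probability tending to one, and (11) completes the proof. $\square$

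## 4. The nonpreemptive case

The policy is built from two deterministic lemmas, which are proved at the end of this section. The first gives a fluid version of (3) in which all arrivals are admitted and yet the occupancy of every station falls.

LEMMA 4.1. *There are constants $\delta,\kappa>0$ and continuous array-valued functions $\psi$ on $[0,T]$ and $b$ on $[0,\infty)$ with the following properties.*

(i) *$\psi(0)=\psi^*+\delta z$, and this array is positive on $\mathcal E_b$.*

(ii) *Each $b_{ij}$ is nondecreasing, $b(0)=0$, and $\sum_jb_{ij}(t)=\lambda_it$ for all $i$ and $t\ge0$.*

(iii) *For all $i,j$ and $t\in[0,T]$,*

$$\psi_{ij}(t)=\psi_{ij}(0)+b_{ij}(t)-\mu_{ij}\int_0^t\psi_{ij}(s)\,ds,\tag{14}$$

$$\sum_i\big(\psi_{ij}(t)-\psi_{ij}(0)\big)\le-\kappa t.\tag{15}$$

The second lemma turns fluid routing into a list of destinations. A sharper bound is known [10], but any constant will do.

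LEMMA 4.2. *Let $w_1,\dots,w_J:\mathbb Z_+\to[0,\infty)$ be nondecreasing, with $\sum_jw_j(k)=k$. There is a sequence $R_1,R_2,\dots$ of stations, containing no $j$ with $w_j\equiv0$, such that*

$$\big|\#\{l\le k:R_l=j\}-w_j(k)\big|\le J\quad\text{for all }j,k.$$

We now describe the policy.

*Initial arrangement.* Set aside $k_n$ idle servers at each station by taking

$$\Psi^n(0)=\Gamma(X^n(0),N^n-k_ne)+\lfloor\delta n\rfloor z.$$

Lemma 3.2 gives

$$\bar\Psi^n(0)\to\psi(0),\qquad Z^n_j(0)\ge k_n,\qquad Y^n(0)=(Jk_n-s_n)^+e_1=o(n).\tag{16}$$

The array $\Psi^n(0)$ has integer entries. For large $n$ they are nonnegative, by Lemma 4.1(i) and (8).

*Routing.* For each class $i$, let $(R^{n,i}_k)_{k\ge1}$ be the list given by Lemma 4.2 for

$$w_j(k)=n\,b_{ij}\big(k/(n\lambda_i)\big).$$

It contains only stations that can serve class $i$. The $k$th class-$i$ arrival, occurring at time $t$, applies to station $j=R^{n,i}_k$. If $t<\varepsilon/2$, it applies alone. If $t\ge\varepsilon/2$, it applies together with all waiting class-$i$ customers. The group is admitted if its size is at most $Z^n_j(t-)/I$. Otherwise it is *refused*, and its members wait in the queue. In the notation of Definition 2.2,

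$$F^n_{ij}(t,\Xi,R)=q\,\mathbf 1\{R=j,\ Iq\le Z_j\},\qquad q=1+Y_i\mathbf 1\{t\ge\varepsilon/2\}.$$

At most $I$ groups apply at any instant, one from each class. So (2) is preserved even when arrivals coincide, and we have defined an N-SCP.

PROOF OF THEOREM 2.2. Let $\sigma^n\in(0,\infty]$ be the time of the first refusal. We show that $P(\sigma^n\le T)\to0$.

Nobody joins a queue before $\sigma^n$. A group that applies at a time $t\le\sigma^n$ therefore has size at most

$$q^n(t)=1+\|Y^n(0)\|\mathbf 1\{t\ge\varepsilon/2\}.$$

By (16),

$$\sup_{t\ge0}\frac{q^n(t)/n}{r_n+t}\le\frac1{k_n}+\frac{2\|\bar Y^n(0)\|}{\varepsilon}\to0.\tag{17}$$

Consider $t\in[0,T]$ with $t<\sigma^n$. Up to an error of at most $q^n(t)$, $B^n_{ij}(t)$ is the number of occurrences of $j$ among the first $A^n_i(t)$ entries of the list for class $i$. By Lemma 4.2, that number is within $J$ of $n\,b_{ij}(\bar A^n_i(t)/\lambda_i)$. By Lemma 4.1(ii), $b_{ij}$ is Lipschitz with constant $\lambda_i$. Hence Lemma 3.1 and (17) give

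$$|\bar B^n_{ij}(t)-b_{ij}(t)|\le|\bar A^n_i(t)-\lambda_it|+\frac{J+q^n(t)}n=o_P(r_n+t).$$

Put $\Delta^n=\bar\Psi^n-\psi$. Divide (3) by $n$, subtract (14), and use Lemma 3.1 for the departures:

$$\Delta^n_{ij}(t)-\Delta^n_{ij}(0)=-\mu_{ij}\int_0^t\Delta^n_{ij}(s)\,ds+o_P(r_n+t).\tag{18}$$

Since $\Delta^n(0)\to0$, Gronwall's inequality gives $\Delta^n(t)=o_P(1)$. The whole right side of (18) is therefore $o_P(r_n+t)$. Together with (15) and (16), this yields

$$\bar Z^n_j(t)=\bar Z^n_j(0)-\sum_i\big(\bar\Psi^n_{ij}(t)-\bar\Psi^n_{ij}(0)\big)\ge r_n+\kappa t-o_P(r_n+t).\tag{19}$$

On $\{\sigma^n\le T\}$, some station $j$ has $Z^n_j(\sigma^n-)<Iq^n(\sigma^n)$. Let $t\uparrow\sigma^n$ in (19), divide by $r_n+\sigma^n$, and apply (17). We find that $\min(1,\kappa)\le o_P(1)$ on this event. Hence $P(\sigma^n\le T)\to0$.

By Lemma 3.1, with probability tending to one every class has an arrival in $(\varepsilon/2,\varepsilon]$. On $\{\sigma^n>T\}$ that arrival empties the queue of its class, and the queue stays empty through time $T$. This proves (9). If $s_n\to\infty$, then $Y^n(0)=0$ by (16) and the choice of $k_n$, so $Y^n$ vanishes on all of $[0,T]$ when $\sigma^n>T$. $\square$

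PROOF OF LEMMA 4.1. For $u\in\mathbb R^I$, let $Lu=\Gamma(u,J^{-1}(e\cdot u)e)$. By Lemma 3.2, $L$ is linear. Choose $C>0$ such that $\|MLu\|\le C\|u\|$ for all $u$ and $\|Mz\|\le C$, and put $\gamma=C+2C^2/\theta$. Let $u(t)$ solve the linear equation

$$\dot u=-M\phi,\qquad \phi(t)=Lu(t)+\exp(\gamma t)z,\qquad u(0)=0.$$

The row sums of $\phi$ are the coordinates of $u$, and each of its column sums is $e\cdot u/J$. By variation of constants,

$$\|u(t)\|\le C\int_0^t\exp\big(C(t-s)+\gamma s\big)\,ds\le\frac{C\exp(\gamma t)}{\gamma-C}=\frac{\theta\exp(\gamma t)}{2C}.$$

Consequently,

$$e\cdot\dot u(t)\le C\|u(t)\|-\theta\exp(\gamma t)\le-\theta/2.$$

For any $\delta>0$, the function $\psi=\psi^*+\delta\phi$ therefore satisfies $\psi(0)=\psi^*+\delta z$ and (15), with $\kappa=\delta\theta/(2J)$.

Let $p_{ij}=\dot\psi_{ij}+\mu_{ij}\psi_{ij}$. This is the input rate that gives an infinite-server queue the mean occupancy $\psi_{ij}$ (cf. [3]). We have

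$$\sum_jp_{ij}=(M\psi^*)_i+\delta(\dot u+M\phi)_i=\lambda_i.$$

Off $\mathcal E_b$,

$$p_{ij}(t)=\delta(\gamma+\mu_{ij})\exp(\gamma t)z_{ij},$$

which is nonnegative by (8) and vanishes off $\mathcal E$. On $\mathcal E_b$, as $\delta\downarrow0$, we have $\psi_{ij}(0)\to\psi^*_{ij}>0$ and $p_{ij}\to\mu_{ij}\psi^*_{ij}>0$ uniformly on $[0,T]$.

Fix $\delta$ so small that (i) holds and all $p_{ij}$ are nonnegative on $[0,T]$. Then $b_{ij}(t)=\int_0^tp_{ij}(s\wedge T)\,ds$ satisfies (ii) and (14). $\square$

PROOF OF LEMMA 4.2. Construct the sequence recursively, writing $h_j(k)=\#\{l\le k:R_l=j\}$. Since $\sum_jh_j(k-1)=k-1<\sum_jw_j(k)$, some $j$ has $h_j(k-1)<w_j(k)$. Let $R_k$ be the least such $j$. An index with $w_j\equiv0$ is never chosen.

By induction and the monotonicity of $w_j$, we have $h_j(k)-w_j(k)<1$ for all $j$ and $k$. For fixed $k$ these differences sum to zero, so each is also at least $-(J-1)$. $\square$

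## APPENDIX

PROOF OF LEMMA 3.1. Let $Q$ be one of the processes $A_i$, $S_{ij}$. By the strong law of large numbers, $Q(s)/s\to1$ almost surely. For any $k,s_0>0$,

$$\omega(k):=\sup_{s\ge0}\frac{|Q(s)-s|}{k+s}\le\frac{Q(s_0)+s_0}k+\sup_{s\ge s_0}\Big|\frac{Q(s)}s-1\Big|.$$

Thus $\omega(k)\to0$ almost surely as $k\to\infty$.

In the definitions of $A^n_i(t)$ and $D^n_{ij}(t)$, the process $Q$ is evaluated at $s=\lambda^n_it$ or at $s=\mu^n_{ij}\int_0^t\Psi^n_{ij}$. By (4) and $0\le\Psi^n_{ij}\le N^n_j$, in both cases $s\le Cnt$ for a constant $C\ge1$. Therefore

$$n^{-1}|Q(s)-s|\le C\,\omega(k_n)(r_n+t)=o_P(r_n+t).$$

Finally, replacing $\lambda^n_i/n$ and $\mu^n_{ij}$ by their limits changes $s/n$ by at most $t\cdot o(1)$. $\square$

PROOF OF LEMMA 3.2. Consider any tree whose edges join classes to stations. Attach a weight to each vertex so that the class weights and the station weights have the same total. We claim that there is exactly one way to put numbers on the edges so that their sum at each vertex is its weight, and that these numbers are fixed integer linear combinations of the weights.

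If the tree has a single vertex, its weight is zero and there is nothing to prove. Otherwise take a leaf. Its edge must carry its weight. Remove the leaf and subtract its weight from that of its neighbor. The two totals remain equal, and the claim follows by induction.

Apply the claim to the tree $\mathcal E_b$ with class weights $x-d^+e_1$ and station weights $y-d^-e_1$. Their totals agree because $d=d^+-d^-$. This defines $\Gamma$ uniquely, as a linear map with integer coefficients composed with

$$(x,y)\mapsto(x-d^+e_1,\ y-d^-e_1).$$

The latter map is Lipschitz, positively homogeneous and integer preserving, and it is the identity on $\{d=0\}$. The stated properties of $\Gamma$ follow. Finally, $\Gamma(x^*,\nu)=\psi^*$ by (5) and uniqueness. $\square$
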